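\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\begin{document}

\title[Sublinear rigidity over complex Carnot groups]{Sublinearly biLipschitz rigidity of Heintze groups over complex Carnot groups}
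\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A purely real Heintze group is sublinearly biLipschitz equivalent (SBE) to its diagonalizable reduction, and one would like to know whether the reduction is a complete invariant. In Carnot type, this asks for a version of Pansu's rigidity theorem for boundary maps which a priori have no derivative. We prove it when the nilradical is a nonabelian complex Carnot group, of arbitrary step. We determine the Heintze groups that are SBE to such a group, and show that no finitely generated group is. When there is no abelian factor, every self-equivalence is affine on the boundary. Differentiation is replaced by a homological argument, which starts from the first resonance of the algebra of horizontal forms.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Main definitions and results}
The following weakening of quasiisometry is due to Cornulier \cite{CorCones,CorSBE}. We write $\vert x\vert$ for the distance from $x$ to a base-point.

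\begin{definition}
Let $u:\R_{\geqslant0}\to\R_{\geqslant1}$ be nondecreasing, doubling and sublinear. A map $f:X\to Y$ between pointed metric spaces is an $O(u)$-biLipschitz equivalence if for some $\lambda,C\geqslant1$, all $r$, all $x,x'$ with $\vert x\vert,\vert x'\vert\leqslant r$ and all $y\in Y$,
\begin{gather*}
\lambda^{-1}d(x,x')-Cu(r)\leqslant d(f(x),f(x'))\leqslant\lambda d(x,x')+Cu(r),\\
d(y,f(X))\leqslant Cu(\vert y\vert).
\end{gather*}
When $u$ is left unspecified, $f$ is called a sublinearly biLipschitz equivalence (SBE).
\end{definition}

Negatively curved homogeneous manifolds are modelled on the Heintze groups $N\rtimes_\alpha\R$ \cite{Heintze}. Here $N$ is a simply connected nilpotent Lie group and $\alpha$ is a derivation of its Lie algebra $\n$. Up to quasiisometry the group can be taken purely real and normalized: the eigenvalues of $\alpha$ are real, and the smallest one is $1$. Replacing $\alpha$ with its semisimple part produces another Heintze group, which we call the \emph{reduction}. Cornulier proved that a purely real Heintze group is $O(\log)$-biLipschitz equivalent to its reduction \cite[Theorem 4.4]{CorCones}. The SBE classification of these spaces therefore comes down to deciding whether the reduction is an invariant.

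Pallier showed that boundary maps of SBEs are sublinearly quasiM\"obius \cite{PalHyp}. He deduced that $\tr\alpha$ is an invariant among groups of Carnot type, and with it he separated the rank one symmetric spaces. He then classified the Heintze groups with abelian $N$ \cite{PalConf}. In \cite{PalLog} he raised the classification question for all homogeneous spaces, and described the Lie groups that are SBE to a real hyperbolic space or to the complex hyperbolic plane. Results of this kind also serve to distinguish solvable groups of higher rank up to quasiisometry \cite{GP}.

The nonabelian Carnot groups are a basic difficulty. They come in continuous families on which $\dim N$ and $\tr\alpha$ are constant, so that one has to recover the Lie bracket itself. For quasiisometries, Pansu does this by differentiating the boundary map \cite{Pansu}. The boundary map of an SBE has unbounded distortion at small scales, and no differentiation theorem applies to it.

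We overcome this for complex Carnot groups. A Carnot group $N$, with $\n=\n_1\oplus\cdots\oplus\n_c$, is \emph{complex} if $\n$ is a complex Lie algebra and the layers $\n_j$ are complex subspaces. The complexification of any Carnot group is an example. We regard $N$ as a real group and write $S_N=N\rtimes\R$ for the associated Heintze group, whose derivation multiplies $\n_j$ by $j$. Its boundary is the sphere $N\cup\{\infty\}$.

\begin{theoremintro}\label{th:classification}
Let $N$ be a nonabelian complex Carnot group and let $S'$ be any purely real Heintze group. The following are equivalent:
\begin{enumerate}
\item $S'$ is sublinearly biLipschitz equivalent to $S_N$;
\item $S'$ is $O(\log)$-biLipschitz equivalent to $S_N$;
\item the reduction of $S'$ is isomorphic to $S_N$.
\end{enumerate}
\end{theoremintro}

The sublinear error is arbitrary, and $S'$ is not assumed to be of Carnot type or to have a complex nilradical. The equivalences themselves are rigid as well.

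\begin{theoremintro}\label{th:affine}
Let $N$ be a nonabelian complex Carnot group and let $\varphi$ be the boundary map of an SBE from $S_N$ to itself. Then $\varphi(\infty)=\infty$. If $N$ has no abelian direct factor, then $\varphi_{\mid N}$ is a graded real automorphism followed by a left translation.
\end{theoremintro}

\begin{corollaryintro}\label{cor:groups}
Let $N$ be a nonabelian complex Carnot group. A compactly generated locally compact group is SBE to $S_N$ if and only if it is quasiisometric to a purely real Heintze group with reduction $S_N$. No finitely generated group is SBE to $S_N$.
\end{corollaryintro}

\begin{corollaryintro}\label{cor:continuum}
There is a continuum of pairwise non-SBE Heintze groups of Carnot type with the same dimension and the same value of $\tr\alpha$.
\end{corollaryintro}

All of this rests on a regularity theorem. In Definition \ref{def:tame} we single out a class of \emph{tame} homeomorphisms. It contains the boundary maps of SBEs, and also the homeomorphisms which, together with their inverses, are locally H\"older of every exponent less than $1$. Put $V=\n_1$, let $\pi:N\to V$ be the abelianization, and let $Z\subset V$ be the space of central vectors. Thus $Z$ is the maximal abelian direct factor of $\n$.

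\begin{theoremintro}\label{th:holomorphic}
Let $N$ be a complex Carnot group, and let $g:N\to N$ be isotopic to the identity through tame homeomorphisms. Then $\pi\circ g$ is holomorphic modulo $Z$.
\end{theoremintro}

We do not settle the classification for arbitrary real Carnot groups; see Remark \ref{rem:real}.

\subsection{Method and related work}
For quasiconformal maps, holomorphy was discovered by Reimann and Ricci on the complex Heisenberg group \cite{RR}. Kleiner, M\"uller and Xie extended it to Sobolev maps of complexified Carnot groups \cite{KMX}. Their starting point is that the Pansu differential is an automorphism, which is precisely the information missing here. We borrow from \cite{KMX} the smoothing by centers of mass and the count of weights. The use of weights of forms for H\"older maps goes back to Gromov \cite{Gromov} and relies on Rumin's work \cite{Rumin}; see also \cite{BKP,Zust}.

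The new step produces one holomorphic coordinate of a tame map $f$. We take a covector $\xi$ for which multiplication by $\xi$ on holomorphic horizontal forms fails to be exact, in the lowest possible degree $k$. Such covectors are familiar from the theory of rank varieties \cite{AAH}. Minimality of $k$ and Gabber's involutivity theorem \cite{Gabber} imply that local horizontal cohomology in degree $k$ is detected, up to a finite-dimensional error, by holomorphic and antiholomorphic functions. Every polynomial in $\xi$ gives a class of degree $k$, and $f$ pulls back nonzero classes of this kind to nonzero classes. This forces $\xi\circ f$ to solve an algebraic equation with holomorphic or antiholomorphic coefficients. The remaining coordinates are obtained by induction on the dimension. Finally, a group that is SBE to $S_N$ acts on $N$ by tame maps, and the action identifies it.

\tableofcontents

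\section{Background}

\subsection{Graded groups and boundaries}
A \emph{graded group} is a simply connected nilpotent group $N$ with a derivation $\alpha$ which is diagonalizable over $\R$ and has smallest eigenvalue $1$. Its dilations are $\delta_t=t^\alpha$. It carries a left-invariant distance $d$ which $\delta_t$ multiplies by $t$ \cite{HS}, unique up to biLipschitz equivalence. Because of the dilations, balls are connected and $d(x,\cdot)$ has no local maximum. A dilation-invariant Lie subgroup $K$ has Hausdorff dimension $\tr\alpha_{\mid\mathfrak k}$. We put $Q=\tr\alpha$ and $\vert x\vert=d(1,x)$.

The group is Carnot if $V=\ker(\alpha-1)$ generates $\n$. In this case we use a Carnot--Carath\'eodory distance, so that $\pi:N\to V$ sends balls onto Euclidean balls of the same radius. Elements of $\n$ are seen as left-invariant vector fields, and those of $V$ are called horizontal.

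The boundary of $N\rtimes_\alpha\R$ is $N\cup\{\infty\}$, on which this group acts by left translations and dilations. A visual distance $\varrho$ satisfies, for some $c>0$,
\begin{equation}\label{eq:visual}
\varrho(x,y)^c\asymp\frac{d(x,y)}{(1+\vert x\vert)(1+\vert y\vert)},\qquad \varrho(x,\infty)^c\asymp\frac1{1+\vert x\vert}.
\end{equation}
We denote the cross-ratio $\varrho(x_1,x_3)\varrho(x_2,x_4)/\varrho(x_1,x_4)\varrho(x_2,x_3)$ by $[x_i]$.

\begin{theorem}[Cornulier \cite{CorSBE}, Pallier {\cite[Theorem 1]{PalHyp}}]\label{th:boundary}
An SBE between proper geodesic hyperbolic spaces induces, functorially, a biH\"older homeomorphism $\varphi$ of their boundaries. There are a constant $\lambda$ and a nondecreasing sublinear function $v$ such that
\[ \log^+[\varphi(x_i)]\leqslant\lambda\log^+[x_i]+v\Bigl(-\log\min_{i\neq j}\varrho(x_i,x_j)\Bigr) \]
for every quadruple of distinct points with small enough diameter.
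\end{theorem}

\subsection{Tame homeomorphisms}

\begin{definition}\label{def:tame}
A homeomorphism $f$ between locally compact metric spaces is \emph{tame} if $f$ and $f^{-1}$ are locally H\"older and the following holds. Whenever three sequences $x_j,y_j,z_j$ converge to the same point, with $y_j\neq x_j\neq z_j$,
\[ \frac{\log d(x_j,y_j)}{\log d(x_j,z_j)}\to1\iff\frac{\log d(f(x_j),f(y_j))}{\log d(f(x_j),f(z_j))}\to1. \]
\end{definition}

Tameness passes to inverses, compositions, and restrictions to open or closed subsets. It is unaffected if a distance is replaced by one locally comparable to a power of it.

\begin{lemma}\label{lem:tame}
The boundary map $\varphi$ of an SBE between Heintze groups is tame.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the direct implication. Let $r_j$ be the smaller of $\varrho(x_j,y_j)$ and $\varrho(x_j,z_j)$. As the boundary is connected, there is $y'_j$ with $\varrho(x_j,y'_j)=r_j/2$. Fix a point $w$ close to the common limit and distinct from it. Apply Theorem \ref{th:boundary} to $(x_j,w,y_j,y'_j)$ and to $(x_j,w,z_j,y'_j)$, with the last two points in either order. This gives
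\[ \log\varrho(\varphi(x_j),\varphi(y_j))-\log\varrho(\varphi(x_j),\varphi(z_j))=o(\log r_j). \]
By H\"older continuity, both logarithms on the left have absolute value at least a constant times $\vert\log r_j\vert$.
\end{proof}

Let $f$ be a tame homeomorphism between open subsets of graded groups. Set
\begin{align*}
\omega(x,s)&=\max\{d(f(x),f(y)):d(x,y)\leqslant s\},\\
\ell(x,s)&=\sup\{r:B(f(x),r)\subset f(B(x,s))\},
\end{align*}
where balls are open. Estimates involving these functions are meant for small $s$, uniformly for $x$ in a compact set, and $L^p$ norms are taken over that set. The letter $\varepsilon$ stands for an arbitrarily small positive number, on which implicit constants may depend. We denote by $\kappa>0$ a H\"older exponent, so that $\omega(x,s)\lesssim s^\kappa$.

\begin{lemma}\label{lem:round}
One has $\omega(x,s)\lesssim s^{-\varepsilon}\ell(x,s)$. If the source and target are open subsets of the same Carnot group, then moreover:
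\begin{enumerate}
\item\label{item:energy} $\Vert\omega(\cdot,s)\Vert_{L^Q}\lesssim s^{1-\varepsilon}$.
\item\label{item:onto} Let $A\subset V$ be a subspace. If $\pi\circ f$ modulo $A$ is smooth near $x$, then its horizontal differential $V\to V/A$ at $x$ is either zero or onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is open, $\omega(x,s)$ is the maximum of $d(f(x),f(\cdot))$ on the sphere of radius $s$ about $x$. Since balls are connected, $\ell(x,s)$ is the minimum of the same function on that sphere. By tameness and compactness, $\log\omega/\log\ell\to1$ uniformly. Also $\vert\log\ell\vert\lesssim\vert\log s\vert$, because $f^{-1}$ is H\"older. This is the first claim.

It follows that $\omega(x,s)^Q\lesssim s^{-\varepsilon}\operatorname{vol}f(B(x,s))$. By Fubini's theorem the integral of this volume with respect to $x$ is $O(s^Q)$, whence \eqref{item:energy}.

If the differential in \eqref{item:onto} is nonzero, then $\omega(x,s)\gtrsim s$. If it is not onto, some nonzero linear form composed with $\pi\circ f$ has oscillation $O(s^2)$ on $B(x,s)$, and then $\ell(x,s)\lesssim s^2$. These two bounds are incompatible.
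\end{proof}

\subsection{Curves without quadratic variation}
Say that a continuous curve $c:[0,1]\to N$ has \emph{no quadratic variation} if
\[ \sum_{0\leqslant i<2^j}d\bigl(c(i2^{-j}),c((i+1)2^{-j})\bigr)^2\longrightarrow0\quad\text{as }j\to\infty. \]

\begin{lemma}\label{lem:curves}
Let $N$ be a Carnot group of dimension at least $2$.
\begin{enumerate}
\item If $f:N\to N$ is tame and $X\in V$, then for almost every $x$ the curve $t\mapsto f(x\exp tX)$ has no quadratic variation.
\item Let $K\subset N$ be a dilation-invariant Lie subgroup, and let $L$ be the subgroup generated by $\exp(\mathfrak k\cap V)$. A curve without quadratic variation which lies in a left coset of $K$ lies in a left coset of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:round}\eqref{item:energy}, the integral of the $j$-th sum over a compact set of points $x$ is $O(2^{-j(1-\varepsilon)})$. This is summable, which proves (1).

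For (2), translate the curve into $K$ and suppose $L\neq K$. By nilpotency $\mathfrak l+[\mathfrak k,\mathfrak k]\neq\mathfrak k$. Hence there is a nonzero homomorphism $z:K\to\R$ which vanishes on $L$ and is homogeneous, necessarily of degree at least $2$. For nearby $a,b\in K$ one has $\vert z(a)-z(b)\vert\lesssim d(a,b)^2$, so $z$ is constant along the curve. Replace $K$ with $\ker z$ and repeat.
\end{proof}

\section{Pulling back horizontal forms}\label{sec:pullback}

In this section $N$ is a nonabelian Carnot group of real dimension $n$, and $f:\Omega\to\Omega'$ is a tame homeomorphism between open subsets of $N$. Forms have complex coefficients.

\subsection{The horizontal complex}\label{subsec:complex}
Fix a basis $(X_j)$ of $\n$ with $X_j\in\n_{w_j}$, and let $(\theta^j)$ be the dual left-invariant coframe. The \emph{weight} of $\theta^{j_1}\wedge\cdots\wedge\theta^{j_q}$ is $w_{j_1}+\cdots+w_{j_q}$. A form has weight at least $w$ if only monomials of weight at least $w$ occur in it. Monomials of degree $q$ have weight at least $q$, and monomials of degree $n-q$ have weight at most $Q-q$.

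Let $\mathcal I$ be the ideal generated by the $\theta^j$ and $d\theta^j$ with $w_j\geqslant2$. The quotient of the de Rham complex by $\mathcal I$ is $C^\infty\otimes\cR$, where
\[ \cR=\Lambda(V^\ast\otimes_\R\C)/(d\theta^j:w_j=2),\qquad d_Ha=\sum_{w_j=1}\theta^j\wedge X_ja. \]
The same formula defines a complex $(\cD'\otimes\cR,d_H)$ with distribution coefficients.

A \emph{test current} of dimension $q$ is a smooth compactly supported $(n-q)$-form $c$ whose product with every $q$-form of $\mathcal I$ is zero. All monomials of $c$ contain every $\theta^j$ with $w_j\geqslant2$, so they have weight exactly $Q-q$. By Stokes' formula, $dc$ is a test current of dimension $q-1$. The pairing $\int a\wedge c$ identifies test currents of dimension $q$ with $C_c^\infty\otimes(\cR^q)^\ast$, and $d$ with the transpose of $d_H$ up to sign. A \emph{test cycle} is a closed test current.

\subsection{Smoothing}
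We use the center of mass as in \cite{KMX}. Let $\psi$ be a smooth probability density supported in $B(1,1)$. Define $F(x,s)=F_s(x)$ as the solution $y$ of
\[ \int\log\bigl(y^{-1}f(x\delta_sh)\bigr)\psi(h)\,dh=0. \]
By the Baker--Campbell--Hausdorff formula this equation has a unique solution, found layer by layer. The solution is a polynomial in finitely many moments $\int P(f(x\delta_sh))\psi(h)\,dh$, where the $P$ are polynomials. In particular $F$ is smooth. Given a smooth form $\beta$ on $N$, write
\[ F^\ast\beta=\beta_s+\frac{ds}s\wedge\beta'_s, \]
where $\beta_s=F_s^\ast\beta$ and $\beta'_s$ are forms in the variable $x$. Then
\begin{equation}\label{eq:homotopy}
s\,\partial_s\beta_s=d(\beta'_s)+(d\beta)'_s.
\end{equation}

\begin{lemma}\label{lem:smoothing}
One has $d(F(x,s),f(x))\lesssim\omega(x,s)$. If $\beta$ has weight at least $w$, then the coefficients of weight $v$ of $\beta_s$, $\beta'_s$ and $d(\beta'_s)$ are $O(\omega(x,s)^ws^{-v})$. For $\beta_s$ and $\beta'_s$, the constant is proportional to the size of the coefficients of $\beta$ at $F(x,s)$.
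\end{lemma}

\begin{proof}
The construction commutes with left translations and dilations of both source and target. The frame $(s\partial_s,s^{w_j}X_j)$ is invariant under those of the source. At a given point we may therefore normalize so that $x=f(x)=1$ and $s=\omega(x,s)=1$. Then the moments and their derivatives at this point are bounded independently of $f$, since derivatives can be transferred to $\psi$. Hence so are $F$ and its derivatives.

Undoing the normalization gives the first claim. It also shows that the coefficients of $F^\ast\theta^j$ in the invariant frame, and their derivatives along that frame, are $O(\omega^{w_j})$. The lemma follows by taking products, because the frame has constant structure coefficients.
\end{proof}

\begin{lemma}\label{lem:pullback}
Let $1\leqslant k\leqslant Q-2$, and let $\beta$ be a smooth $k$-form such that $d\beta$ has weight at least $k+2$. The formula $\langle f^\ast\beta,c\rangle=\lim_{s\to0}\int\beta_s\wedge c$ defines a $d_H$-closed element $f^\ast\beta$ of $\cD'(\Omega)\otimes\cR^k$. For small $s$,
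\begin{equation}\label{eq:pullback}
\langle f^\ast\beta,c\rangle=\int\beta_s\wedge c-\int_0^s\left((-1)^k\int\beta'_t\wedge dc+\int(d\beta)'_t\wedge c\right)\frac{dt}t.
\end{equation}
\end{lemma}

\begin{proof}
In the parenthesis, only the coefficients of weight $k-1$ of $\beta'_t$ and those of weight $k$ of $(d\beta)'_t$ contribute. They are $O(\omega^kt^{1-k})$ and $O(\omega^{k+2}t^{-k})$. By Lemma \ref{lem:round}\eqref{item:energy}, both are $O(t^{1-\varepsilon})$ in $L^1$. Convergence and \eqref{eq:pullback} now follow from \eqref{eq:homotopy}.

If $c$ has dimension $k+1$, then $\int\beta_s\wedge dc=\pm\int(d\beta)_s\wedge c$. This is bounded by a constant times $\int\omega^{k+2}s^{-k-1}$, which tends to $0$. So $f^\ast\beta$ is closed.
\end{proof}

\subsection{Nonzero classes have nonzero pull-backs}

\begin{proposition}\label{prop:nonzero}
Let $\beta$ be as in Lemma \ref{lem:pullback}, and let $B$ be a connected, relatively compact open subset of $\Omega$. If $f^\ast\beta$ is $d_H$-exact on $B$, then $\int\beta\wedge\gamma=0$ for every test cycle $\gamma$ of dimension $k$ supported in $f(B)$.
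\end{proposition}

\begin{proof}[Sketch of proof]\renewcommand{\qedsymbol}{}
The pull-backs $\gamma_s$ converge to a horizontal cycle $\Gamma$ with distribution coefficients. It cannot be paired with $f^\ast\beta$, but it can be paired with $\beta_s$, and for degree reasons the result is close to $\pm\int\beta\wedge\gamma$. Averages of left translates of $\Gamma$ are test cycles. The extra unit of weight of $d\beta$ makes $\beta_s$ and $f^\ast\beta$ almost agree on all these averages at once.
\end{proof}

\begin{proof}
The maps $F_s$ converge to $f$ uniformly on $\overline B$. For small $s$, the restrictions of $\gamma_s$ and $\gamma'_s$ to $B$ are therefore supported in a fixed compact subset of $B$, and $F_{s\mid B}$ has constant degree $\pm1$ over the support of $\gamma$. Thus
\[ I:=\int_B\beta_s\wedge\gamma_s=\pm\int\beta\wedge\gamma. \]
For a form $a$ with components $a^{(v)}$ of weight $v$, put $\Vert a\Vert_{s,p}=\sum_vs^v\Vert a^{(v)}\Vert_{L^p(B)}$. We take the conjugate exponents $p=Q/k$ and $p'=Q/(Q-k)$. For forms of complementary degrees, H\"older's inequality gives
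\begin{equation}\label{eq:holder}
\left\vert\int_Ba\wedge b\right\vert\lesssim s^{-Q}\Vert a\Vert_{s,p}\Vert b\Vert_{s,p'}.
\end{equation}

Let $\eta_s=\int_0^s\gamma'_t\,dt/t$. The form $\gamma'_t$ has degree $n-k-1$, so its weights $v$ are at most $Q-k-1$. Its component of weight $v$ is $O(t^{Q-k-v-\varepsilon})$ in $L^{p'}$, by Lemmas \ref{lem:round} and \ref{lem:smoothing}. Hence the integral converges, and
\begin{equation}\label{eq:gamma}
\Vert\gamma_s\Vert_{s,p'}+\Vert\eta_s\Vert_{s,p'}\lesssim s^{Q-k-\varepsilon}.
\end{equation}
By \eqref{eq:homotopy}, for every smooth $k$-form $a$ on $B$,
\begin{equation}\label{eq:Gamma}
\Gamma(a):=\lim_{t\to0}\int a\wedge\gamma_t=\int a\wedge\gamma_s+(-1)^k\int da\wedge\eta_s.
\end{equation}
Consequently, for all small $s$,
\begin{equation}\label{eq:Gammabound}
\vert\Gamma(a)\vert\lesssim s^{-k-\varepsilon}\left(\Vert a\Vert_{s,p}+\Vert da\Vert_{s,p}\right).
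\end{equation}

The current $\Gamma$ vanishes on exact forms. It vanishes on forms of weight at least $k+1$, because the components of $\gamma_t$ of weight less than $Q-k$ tend to $0$ in $L^1$. Since $d\theta^j\wedge a=d(\theta^j\wedge a)+\theta^j\wedge da$, it vanishes on all of $\mathcal I$. Let $\Gamma^\tau$ be the average of the left translates of $\Gamma$ against a smooth approximate identity, with parameter $\tau\to0$. Left translations preserve $\mathcal I$ and the coframe. So $\Gamma^\tau$ is given by a test cycle in $B$, and it satisfies \eqref{eq:Gammabound} uniformly in $\tau$.

Since $\omega^{k+2}\lesssim s^{2\kappa}\omega^k$, the three forms $d\beta_s$, $(d\beta)'_s$ and $d((d\beta)'_s)$ have norm $\Vert\cdot\Vert_{s,p}\lesssim s^{k+2\kappa-\varepsilon}$. From \eqref{eq:holder}--\eqref{eq:Gammabound} we get
\[ \vert I-\Gamma(\beta_s)\vert\lesssim s^\kappa,\qquad\vert\Gamma^\tau((d\beta)'_t)\vert\lesssim t^\kappa. \]
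By assumption $f^\ast\beta$ vanishes on test cycles in $B$. Hence \eqref{eq:pullback} yields
\[ \vert\Gamma^\tau(\beta_s)\vert=\left\vert\int_0^s\Gamma^\tau((d\beta)'_t)\frac{dt}t\right\vert\lesssim s^\kappa. \]
Letting $\tau\to0$ we find $\vert I\vert\lesssim s^\kappa$, and letting $s\to0$ we find $I=0$.
\end{proof}

\section{Resonance}\label{sec:resonance}

In this section $N$ is a nonabelian complex Carnot group. We identify a complex linear form $\xi$ on $V$ with the holomorphic function $\xi\circ\pi$, and also with the differential of this function.

\subsection{The first resonant degree}
The algebra $\n\otimes_\R\C$ is the sum of two commuting ideals $\n^+$ and $\n^-$, which consist of the holomorphic and antiholomorphic left-invariant fields. Accordingly $\cR=\cR_+\otimes\cR_-$. Here $\cR_+$ is the exterior algebra of the complex dual of $V$, divided by the differentials of the holomorphic left-invariant $1$-forms of weight $2$.

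\begin{lemma}
There is a complex linear form $\xi\neq0$ such that the complex $(\cR_+,\xi\wedge\cdot)$ is not exact.
\end{lemma}

\begin{proof}
Let $e=\dim_\C V$. As $N$ is nonabelian, the ideal of relations is nonzero, so $\cR_+^e=0$. If the lemma fails, the bundles $\cR_+^q\otimes\mathcal O(q)$, for $0\leqslant q<e$, form an exact complex on $\mathbf P^{e-1}$. This gives a nontrivial linear relation between the Hilbert polynomials $\binom{t+q+e-1}{e-1}$, $0\leqslant q<e$. But they are independent, as one sees by evaluating them at $t=1-e,\ldots,0$.
\end{proof}

Let $k$ be the least degree such that $H^k(\cR_+,\xi\wedge\cdot)\neq0$ for some $\xi\neq0$. We fix such a $\xi$ and call it the \emph{resonant covector}. Note that $1\leqslant k<\dim_\C V$, so that section \ref{sec:pullback} applies in degree $k$.

Let $U^\pm$ be the enveloping algebra of $\n^\pm$, and put $U=U^+\otimes U^-$. Transposing the formula for $d_H$ defines complexes of free graded left modules
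\[ P^\pm_q=U^\pm\otimes(\cR_\pm^q)^\ast,\qquad P=P^+\otimes P^-, \]
such that $\Hom_U(P,\cD')=(\cD'\otimes\cR,d_H)$. A cycle of $P_q$ is the same thing as a left-invariant differential operator $D$, from $\cR^q$-valued functions to scalar functions, with $D\circ d_H=0$. Since $V$ generates $\n$, the module $H_0(P^\pm)$ is the trivial module $\C$.

\begin{lemma}\label{lem:finite}
For $q<k$, the module $H_q(P^\pm)$ is finite-dimensional, and it is an iterated extension of trivial modules.
\end{lemma}

\begin{proof}
We use Gabber's theorem \cite{Gabber}: if $M$ is a finitely generated module over the enveloping algebra of a finite-dimensional complex Lie algebra $\mathfrak g$, then the ideal of polynomials on $\mathfrak g^\ast$ vanishing on the characteristic variety of $M$ is closed under the Poisson bracket.

Filter $P^+_q$ by the order of operators, shifted by $q$. The associated graded complex consists of free modules over the ring of polynomials on $(\n^+)^\ast$. Its fiber at a point $\lambda$ is dual to $(\cR_+,\lambda_{\mid V}\wedge\cdot)$. If $\lambda_{\mid V}\neq0$, this fiber is exact in degree $q<k$, hence so is the localization at $\lambda$. The graded module of $H_q(P^+)$ is a subquotient of the homology of the graded complex. So the characteristic variety of $H_q(P^+)$ lies in $\{\lambda:\lambda_{\mid V}=0\}$.

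The ideal of this variety contains the first layer of $\n^+$. By Gabber's theorem it contains all of $\n^+$, which means that $H_q(P^+)$ is finite-dimensional. Being graded, it has a filtration with trivial quotients. The case of $P^-$ follows by conjugation.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $B\subset N$ be open and convex in exponential coordinates.
\begin{enumerate}
\item\label{item:detect} Evaluation on cycles is an isomorphism
\[ H^k(\cD'(B)\otimes\cR,d_H)\to\Hom_U(H_k(P),\cD'(B)). \]
\item\label{item:m} There are $m\in\cR_+^k$ with $\xi\wedge m=0$, a cycle $D\in P_k$ and an integer $r\geqslant0$ such that $D(\phi(\xi)m)=\phi^{(r)}(\xi)$ for every polynomial $\phi\in\C[\zeta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $U$-module $M$ there is a spectral sequence
\[ \Ext^p_U(H_q(P),M)\Longrightarrow H^{p+q}(\Hom_U(P,M)). \]
Assume that $\Ext_U^p(\C,M)=0$ for $p>0$. By Lemma \ref{lem:finite} and the K\"unneth formula, the terms with $p>0$ and $q<k$ vanish. Hence $H^k(\Hom_U(P,M))=\Hom_U(H_k(P),M)$. The assumption holds for $M=\cD'(B)$, because $\Ext^p_U(\C,\cD'(B))$ is the de Rham cohomology of $B$ computed with currents. This proves \eqref{item:detect}.

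The same argument applies to $P^+$ and the one-dimensional $U^+$-module $\C_\xi$ with character $\xi$. Indeed $H^\ast(\n^+,\C_\xi)=0$: an element $X$ with $\xi(X)\neq0$ acts invertibly on cochains, since $\operatorname{ad}X$ is nilpotent, and it acts by zero on cohomology. Thus
\[ \Hom_{U^+}(H_k(P^+),\C_\xi)=H^k(\cR_+,\xi\wedge\cdot)\neq0. \]
Choose a cocycle $m$ and a homogeneous cycle $D\in P_k^+\subset P_k$ on which $m$ takes the value $1$. This says that $D(e^\xi m)=e^\xi$. An element $X\in\n^+$ acts on holomorphic functions of $\xi$ as $\xi(X)\,d/d\zeta$, and this is zero on the higher layers. So if the coefficients of $D$ are homogeneous of degree $r$, then $D(\phi(\xi)m)=\phi^{(r)}(\xi)$.
\end{proof}

\subsection{A holomorphic coordinate}

\begin{proposition}\label{prop:coordinate}
Let $f:\Omega\to\Omega'$ be a tame homeomorphism between connected open subsets of $N$, and let $\xi$ be the resonant covector. Then $\xi\circ f$ is holomorphic or antiholomorphic.
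\end{proposition}

\begin{proof}[Sketch of proof]\renewcommand{\qedsymbol}{}
Pull back $\phi(\xi)m$ and apply a suitable cycle. This produces functions $h_\phi$, all holomorphic or all antiholomorphic, which depend linearly on $\phi$ and are not all zero. The construction is local and has polynomial bounds. So $h_\phi(x)$ only depends on a finite jet of $\phi$ at $\xi(f(x))$, and this is an algebraic equation for $\xi(f(x))$.
\end{proof}

\begin{proof}
Put $u=\xi\circ f$. This is an open map, so it is not both holomorphic and antiholomorphic on any nonempty open set. It therefore suffices to prove the statement on every convex, relatively compact open subset $B$ of $\Omega$.

Take $m$, $D$ and $r$ from Lemma \ref{lem:detect}, and represent $m$ by a constant holomorphic form on $V$. The relation $\xi\wedge m=0$ in $\cR_+$ reads $\xi\wedge m=\sum_jd\vartheta^j\wedge m_j$, where the $\vartheta^j$ are left-invariant $1$-forms of weight $2$ and the $m_j$ are constant $(k-1)$-forms on $V$. For $\phi\in\C[\zeta]$ set
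\[ \beta_\phi=\phi(\xi)\,m-\phi'(\xi)\sum_j\vartheta^j\wedge m_j,\qquad\text{so that}\qquad d\beta_\phi=-\phi''(\xi)\,\xi\wedge\sum_j\vartheta^j\wedge m_j. \]
The last form has weight $k+2$. Hence $f^\ast\beta_\phi$ is defined and $d_H$-closed.

For $\chi\in C_c^\infty(f(B))$, the transpose of $D$ applied to $\chi$ is a test cycle $\gamma$, and $\int\beta_\phi\wedge\gamma=\int\phi^{(r)}(\xi)\chi$. If $\deg\phi\geqslant r$, this is nonzero for some $\chi$. Then by Proposition \ref{prop:nonzero} and Lemma \ref{lem:detect}\eqref{item:detect}, $f^\ast\beta_\phi$ defines a nonzero homomorphism $H_k(P)\to\cD'(B)$.

By the K\"unneth formula and Lemma \ref{lem:finite},
\[ H_k(P)=\bigl(H_k(P^+)\otimes\C\bigr)\oplus\bigl(\C\otimes H_k(P^-)\bigr)\oplus H^\circ, \]
where $H^\circ$ is a finite iterated extension of trivial modules. The space $\Hom_U(H^\circ,\cD'(B))$ is finite-dimensional, since $B$ is connected. So there is a polynomial $\phi_0$ of degree at least $r$ whose homomorphism vanishes on $H^\circ$. Consequently there is a cycle $D'$, with class in one of the first two summands, such that the distributions
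\[ h_\phi=D'(f^\ast\beta_\phi)\in\cD'(B) \]
satisfy $h_{\phi_0}\neq0$. The first summand is annihilated by $\n^-$ and the second one by $\n^+$. Thus the $h_\phi$ are all holomorphic, or all antiholomorphic. We treat the first case; the second is identical.

We claim that for some integer $M$ and all $x\in B$,
\begin{equation}\label{eq:prony}
h_\phi(x)=0\quad\text{for}\quad\phi(\zeta)=(\zeta-u(x))^M\phi_0(\zeta).
\end{equation}
Let $\psi_0$ be a smooth probability density on $N$ with small support, radial in complex exponential coordinates. For small $s$, the mean value property gives
\[ h_\phi(x)=\int h_\phi(x\delta_sy)\psi_0(y)\,dy=\langle f^\ast\beta_\phi,c_s\rangle. \]
Here $c_s$ is a test current supported in $B(x,s)$. The coefficients of $c_s$ and $dc_s$ are $O(s^{-M_0})$, where $M_0$ only depends on $D'$ and $N$.

On $F(B(x,s)\times(0,s])$ one has $\vert\xi-u(x)\vert\lesssim s^\kappa$. On this set, the coefficients of $\beta_\phi$ and $d\beta_\phi$ are therefore $O(s^{\kappa(M-2)})$. Now \eqref{eq:pullback} and Lemmas \ref{lem:round} and \ref{lem:smoothing} give
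\[ \vert h_\phi(x)\vert\lesssim s^{\kappa(M-2)-M_0-\varepsilon}. \]
Choosing $M$ with $\kappa(M-2)>M_0$ and letting $s\to0$ proves \eqref{eq:prony}.

Expanding \eqref{eq:prony}, we obtain
\[ \sum_{i=0}^M\binom Mi(-u)^{M-i}\,h_{\zeta^i\phi_0}=0\quad\text{on }B. \]
So $u$ is a continuous root of a nonzero polynomial with holomorphic coefficients. Pass to the square-free part of this polynomial over the field of meromorphic functions. By the implicit function theorem, $u$ is holomorphic outside a proper analytic subset. By Riemann's extension theorem, it is holomorphic on $B$.
\end{proof}

\section{From one coordinate to all of them}

\subsection{A bracket identity}
Let $g:N\to N$ be a tame homeomorphism of a nonabelian complex Carnot group, and put $v=\pi\circ g:N\to V$. For $X\in V$, denote by $\partial_X\in\n^+$ and $\db_X\in\n^-$ the two components of $X$. They act on $v$ through its complex coordinates. If $g$ were a smooth contact map, one would have $[\db_Xv,\partial_Yv]=0$ for all $X,Y\in V$. We need a weak form of this identity.

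For $0<\sigma<1$, define a Hilbert space $H^\sigma$ by the norm
\[ \Vert a\Vert_\sigma^2=\Vert a\Vert_{L^2}^2+\sum_{w_j=1}\int_0^1\Vert a(\,\cdot\,\exp tX_j)-a\Vert_{L^2}^2\frac{dt}{t^{1+2\sigma}}. \]
Each $X_j$ generates a unitary group on $L^2(N)$. By the spectral theorem, $\Vert\cdot\Vert_\sigma$ is equivalent to the sum of the graph norms of the operators $\vert X_j\vert^\sigma$, and
\begin{equation}\label{eq:duality}
\left\vert\int a\,Xb\right\vert\lesssim\Vert a\Vert_\sigma\Vert b\Vert_{1-\sigma}\qquad(X\in V).
\end{equation}
A locally H\"older function belongs to $H^\sigma_{\mathrm{loc}}$ for small $\sigma$. By Lemma \ref{lem:round}\eqref{item:energy}, $v$ belongs to $H^\sigma_{\mathrm{loc}}$ for every $\sigma<1$.

As before, let $v^\tau$ be an average of small left translates of $v$ against a smooth approximate identity. This operation commutes with left-invariant fields, and $v^\tau\to v$ in every $H^\sigma_{\mathrm{loc}}$.

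\begin{lemma}\label{lem:bracket}
For $X,Y\in V$, one has $[\db_Xv^\tau,\partial_Yv^\tau]\to0$ in the sense of distributions.
\end{lemma}

\begin{proof}
The fields $\db_X$ and $\partial_Y$ commute. So for smooth $a:N\to V$,
\[ J(a):=[\db_Xa,\partial_Ya]=\tfrac12\left(\db_X[a,\partial_Ya]-\partial_Y[a,\db_Xa]\right). \]
By \eqref{eq:duality}, $J$ extends continuously from $H^{1/2}_{\mathrm{loc}}$ to distributions. We have to show that $J(v)=0$.

Let $F$ be the smoothing of $g$, and put $v_s=\pi\circ F_s$. By Lemma \ref{lem:smoothing}, locally $\Vert v_s-v\Vert_{L^2}\lesssim s^{1-\varepsilon}$, and the horizontal derivatives of $v_s$ are $O(s^{-\varepsilon})$ in $L^2$. Use the first bound when $t\geqslant s$ and the second when $t\leqslant s$. This shows that $v_s(\,\cdot\,\exp tX_j)-v_s$ is $O(t^{1-\varepsilon})$ in $L^2$, uniformly in $s$. By dominated convergence, $v_s\to v$ in $H^{1/2}_{\mathrm{loc}}$.

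Let $\vartheta$ be the $\n_2$-component of the Maurer--Cartan form, and $\vartheta_s=F_s^\ast\vartheta$. By the structure equation,
\[ J(v_s)=-d\vartheta_s(\db_X,\partial_Y)=\partial_Y\bigl(\vartheta_s(\db_X)\bigr)-\db_X\bigl(\vartheta_s(\partial_Y)\bigr). \]
The horizontal coefficients of $\vartheta_s$ are $O(\omega^2/s)$, so they tend to $0$ in $L^1_{\mathrm{loc}}$. Hence $J(v)=\lim J(v_s)=0$.
\end{proof}

\begin{lemma}\label{lem:propagation}
Let $A,E\subset V$ be complex subspaces, and put
\[ A^0=\{a\in A:[a,E]=0\},\qquad E^0=\{e\in E:[A,e]=0\}. \]
Assume that $v$ is holomorphic modulo $A$. Assume also that for every $Y\in E$ the distribution $\partial_Yv$ takes its values in $E$, and that its class $b_Y$ modulo $E^0$ is a locally H\"older function. Then $v$ is holomorphic modulo $A^0$ on the open set where the $b_Y$ span $E/E^0$ over $\C$.
\end{lemma}

\begin{proof}
Let $X\in V$ and $Y\in E$. The function $\db_Xv^\tau$ takes its values in $A$, so its bracket with $\partial_Yv^\tau$ equals $[\db_Xv^\tau,b_Y^\tau]$. For small $\sigma$, we have $b_Y^\tau\to b_Y$ in $H^\sigma_{\mathrm{loc}}$ and $v^\tau\to v$ in $H^{1-\sigma}_{\mathrm{loc}}$. Lemma \ref{lem:bracket} and \eqref{eq:duality} give
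\[ \int[\db_Xv,\chi\,b_Y]=0 \]
for every $\chi\in C_c^\infty$. This extends to compactly supported H\"older functions $\chi$, by approximation in a H\"older norm of smaller exponent.

Near a point where the $b_Y$ span, any constant $e\in E/E^0$ is a combination of finitely many $b_Y$ with H\"older coefficients. Hence $[\db_Xv,e]=0$ there, that is, $\db_Xv$ takes its values in $A^0$. The lemma follows, since the $\db_X$ generate $\n^-$.
\end{proof}

\subsection{Proof of Theorem \ref{th:holomorphic}}
Let $\cG(N)$ be the group of homeomorphisms of $N$ that are isotopic to the identity through tame homeomorphisms. It contains the left translations and the dilations. We argue by induction on $\dim N$. If $N$ is abelian then $Z=V$ and there is nothing to prove, so we assume that it is not.

\smallskip\noindent\emph{Step 1: an invariant foliation.}
Let $\xi$ be the resonant covector, and let $(g_t)$ be an isotopy of tame homeomorphisms starting from the identity. By Proposition \ref{prop:coordinate}, each $\xi\circ g_t$ is holomorphic or antiholomorphic. The two conditions are closed in $t$ and exclude each other. Hence
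\[ \mathcal F=\{\xi\circ g:g\in\cG(N)\} \]
consists of holomorphic functions.

Let $\mathfrak k\subset\n$ be the set of vectors which annihilate every function of $\mathcal F$, and put $K=\exp\mathfrak k$. It is a complex subalgebra. It is graded, because $\mathcal F$ is invariant under dilations. The space $E=\mathfrak k\cap V$ is not all of $V$, because $\xi\in\mathcal F$. Since $\mathcal F$ is invariant under translations, $\mathfrak k$ is the common kernel of the differentials of its elements at each point. So near each point, finitely many elements of $\mathcal F$ form a holomorphic submersion whose fibers are pieces of left cosets of $K$.

Fix $g\in\cG(N)$ and put $v=\pi\circ g$. As $\mathcal F\circ g=\mathcal F$, the map $g$ sends left cosets of $K$ into left cosets of $K$. Moreover $\pi$ modulo $E$ factors locally through the submersions above. Therefore
\begin{equation}\label{eq:modE}
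v\text{ modulo }E\text{ is holomorphic, and constant on left cosets of }K.
\end{equation}

Let $L$ be the complex Carnot subgroup generated by $\exp E$. For $Y\in E$, Lemma \ref{lem:curves} shows that $g(x)^{-1}g(x\exp Y)\in L$ for almost every $x$, hence for every $x$. Applying this to $g^{-1}$ as well, we get $g(xL)=g(x)L$. The same holds along an isotopy. So the maps $g_x(y)=g(x)^{-1}g(xy)$ belong to $\cG(L)$.

\smallskip\noindent\emph{Step 2: the noncentral directions of $L$.}
Let $Z_E=\{e\in E:[e,E]=0\}$. We show that $v$ is holomorphic modulo $Z_E$. By \eqref{eq:modE} we may assume $Z_E\neq E$.

By the induction hypothesis applied to the $g_x$, the map $v$ modulo $Z_E$ is holomorphic along each coset $xL$. For $Y\in E$, the distribution $\partial_Yv$ takes its values in $E$, by \eqref{eq:modE}. Its class modulo $Z_E$ is given by Cauchy's formula,
\[ b_Y(x)=\frac1{2\pi i}\oint_{\vert\zeta\vert=1}v(x\exp\zeta Y)\frac{d\zeta}{\zeta^2}\mod Z_E, \]
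so it is locally H\"older.

The map $\pi\circ g_x$ modulo $Z_E$ is smooth and nonconstant on $L$. By Lemma \ref{lem:round}\eqref{item:onto} in $L$, the $b_Y$ span $E/Z_E$ at some point. Choose $Y_1,\ldots,Y_p$ such that the continuous function $\Delta=\det(b_{Y_1},\ldots,b_{Y_p})$ is not identically zero. By Lemma \ref{lem:propagation} with $A=E$, the map $v$ modulo $Z_E$ is holomorphic on $\{\Delta\neq0\}$. Hence so is $\Delta$. By Rad\'o's theorem, a continuous function which is holomorphic outside its zero set is holomorphic. So $\{\Delta=0\}$ is a proper analytic subset of $N$, and Riemann's extension theorem concludes this step.

\smallskip\noindent\emph{Step 3: the central directions of $L$.}
Apply Lemma \ref{lem:propagation} to the pair $(Z_E,V)$. The space $V^0=\{e\in V:[Z_E,e]=0\}$ contains $E$, so $v$ modulo $V^0$ is holomorphic. If $V^0=V$, then $Z_E\subset Z$ and we are done. Otherwise this map is nonconstant, and by Lemma \ref{lem:round}\eqref{item:onto} its horizontal differential is onto outside a proper analytic subset. Outside that subset, the lemma says that $v$ is holomorphic modulo $Z_E\cap Z$. By Riemann's extension theorem, $v$ is holomorphic modulo $Z$ everywhere. \qed

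\section{Heintze groups over complex Carnot groups}

Let $N$ be a nonabelian complex Carnot group. Choose a complex complement $V_0$ of $Z$ in $V$, orthogonal for the chosen norm. Then $N=N_0\times Z$, where $N_0$ is the complex Carnot group generated by $V_0$. No nonzero vector of $V_0$ is central. Let $p:N\to N_0$ be the projection; it sends balls onto balls of the same radius. A map of $N_0$ is \emph{affine} if it is a graded automorphism followed by a left translation.

\subsection{Boundary maps of self-equivalences}

\begin{proposition}\label{prop:pointed}
The boundary map $\varphi$ of an SBE from $S_N$ to itself fixes $\infty$.
\end{proposition}

\begin{proof}
Suppose that $x_0=\varphi^{-1}(\infty)$ lies in $N$. By Lemma \ref{lem:tame} and Proposition \ref{prop:coordinate}, $\xi\circ\varphi$ is holomorphic or antiholomorphic on $N\setminus\{x_0\}$. By Hartogs' extension theorem it is bounded near $x_0$. This is absurd, since $\xi$ is unbounded on every neighborhood of $\infty$.
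\end{proof}

\begin{proposition}\label{prop:affine}
Let $g\in\cG(N)$ be the restriction to $N$ of the boundary map of an SBE of $S_N$. Then there is an affine map $\overline g$ of $N_0$ such that $p\circ g=\overline g\circ p$.
\end{proposition}

\begin{proof}
By Theorem \ref{th:holomorphic}, $v_0=\pi\circ p\circ g$ is holomorphic. Given $X\in V$ and $x\in N$, let $c(t)=p(g(x\exp tX))$. Let $\widetilde c$ be the horizontal lift to $N_0$ of the smooth curve $\pi\circ c$, starting at $c(0)$. The pair $(c,\widetilde c)$ lies in the subgroup $\{(a,b):\pi(a)=\pi(b)\}$ of $N_0\times N_0$, whose horizontal vectors generate the diagonal. By Lemma \ref{lem:curves}, $c=\widetilde c$ for almost every $x$, hence for every $x$.

It follows that $p(g(x\exp t_1Y_1\cdots\exp t_jY_j))$ is smooth in $(t_1,\ldots,t_j)$, for any $Y_1,\ldots,Y_j\in V$. By Chow's theorem, such products give local parametrizations near every point of $N$. So $p\circ g$ is smooth, and it maps horizontal vectors to horizontal vectors. Its horizontal differential is that of $v_0$, which is complex linear. Hence $p\circ g$ is holomorphic.

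The horizontal differential of such a map extends to a graded homomorphism $\n\to\n_0$ \cite{Pansu}. It is onto on a dense set, by Lemma \ref{lem:round}\eqref{item:onto}. There it sends $Z$ to central vectors of $V_0$, that is, to $0$. Thus $p\circ g=\overline g\circ p$ for a holomorphic map $\overline g$ of $N_0$. The same applies to $g^{-1}$, so $\overline g$ is biholomorphic.

We now use tameness at $\infty$, together with \eqref{eq:visual}. By H\"older continuity, $g$ and $g^{-1}$ have polynomial growth. So $\overline g$ and its inverse are polynomial in exponential coordinates, and the Jacobian of $\overline g$ is constant.

Let $\ell(R)$ and $\omega(R)$ be the minimum and maximum of $\vert g\vert$ on the sphere $\vert x\vert=R$. By tameness, $\omega(R)\lesssim R^\varepsilon\ell(R)$ as $R\to\infty$. For large $R$, the set $g(B(1,R))$ contains $B(1,\ell(R))$, and the same inclusion holds for $\overline g$ in $N_0$. Comparing volumes in $N_0$ gives $\ell(R)\lesssim R$. Therefore $\vert\overline g(x)\vert\lesssim\vert x\vert^{1+\varepsilon}$ for large $x$.

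So the polynomial map $\pi\circ\overline g$ has weighted degree at most $1$, and the horizontal differential of $\overline g$ is constant. It extends to a graded automorphism $\Phi$. The maps $\overline g$ and $\overline g(1)\Phi$ agree along horizontal curves issuing from $1$, hence everywhere.
\end{proof}

\subsection{Proof of Theorems \ref{th:classification} and \ref{th:affine}}
In Theorem \ref{th:classification}, (3) implies (2) by \cite[Theorem 4.4]{CorCones}, and (2) implies (1). Assume (1). By the same theorem of Cornulier, we may replace $S'$ with its reduction $N'\rtimes_{\alpha'}\R$. Here $(N',\alpha')$ is a graded group, with dilations $\delta'_t$ and distance $d'$. We have to show that $N'$ and $N$ are isomorphic as graded groups.

Let $\varphi:N'\cup\{\infty\}\to N\cup\{\infty\}$ be the boundary map. For $h\in S'$, the conjugate $\varphi h\varphi^{-1}$ is the boundary map of an SBE of $S_N$. By Proposition \ref{prop:pointed}, $S'$ fixes $\varphi^{-1}(\infty)$. So $\varphi(\infty)=\infty$, and after a translation $\varphi(1)=1$. As $S'$ is connected, the maps $\varphi h\varphi^{-1}$ belong to $\cG(N)$. Proposition \ref{prop:affine} then provides a homomorphism $\rho$ from $S'$ to the group of affine maps of $N_0$. It is continuous, hence smooth.

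Put $\varphi_0=p\circ\varphi$. Since $\rho(\delta'_t)$ fixes $1$, it equals $t^A$ for a derivation $A$ of $\n_0$ which preserves the layers. We have
\[ \varphi_0(x)=\rho(x)\cdot1,\qquad\varphi_0(\delta'_tx)=t^A\varphi_0(x)\qquad(x\in N'). \]

\smallskip\noindent\emph{Step 1: $\varphi_0$ is a homomorphism.}
The set $O=\pi(\varphi_0(B(1,1)))$ is a bounded neighborhood of $0$ in $V_0$, and $t^AO=\pi(\varphi_0(B(1,t)))$. By Lemma \ref{lem:round}, as $t\to0$ this set lies between two balls centered at $0$ whose radii have ratio $O(t^{-\varepsilon})$. So all the eigenvalues of $A$ on $V_0$ have the same real part $a$, and $a>0$.

Derivations preserving the layers embed in $\operatorname{End}(V_0)$, so $\operatorname{ad}A$ has purely imaginary spectrum on them. The linear part of $d\rho_{\mid\n'}$ intertwines $\alpha'$, which has positive spectrum, with $\operatorname{ad}A$. Hence it vanishes, and $\rho(N')$ consists of translations. Thus $\varphi_0:N'\to N_0$ is a surjective homomorphism which intertwines $\alpha'$ and $A$. In particular $A$ is diagonalizable over $\R$, so $t^A=\delta_{t^a}$.

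\smallskip\noindent\emph{Step 2: the kernel.}
The kernel $K'=\varphi^{-1}(Z)$ of $\varphi_0$ is dilation-invariant and has the same dimension as $Z$. Let $\ell$ and $\omega$ be the functions attached to $\varphi$. From
\[ \varphi_0(B(x,t))=\varphi_0(x)\,\delta_{t^a}\bigl(\varphi_0(B(1,1))\bigr) \]
we get $\ell(x,t)\lesssim t^a\lesssim\omega(x,t)$. Hence, by Lemma \ref{lem:round}, locally
\[ d'(x,y)^{a+\varepsilon}\lesssim d(\varphi(x),\varphi(y))\lesssim d'(x,y)^{a-\varepsilon}. \]
So $\varphi$ divides Hausdorff dimensions by $a$. Applied to $K'$, this gives $\tr\alpha'_{\mid\mathfrak k'}=a\dim\mathfrak k'$. Applied to a one-parameter subgroup of eigenvalue $\mu$, whose image is a nonconstant curve, it gives $\mu\geqslant a$. Therefore $\alpha'=a$ on $\mathfrak k'$.

The smallest eigenvalue of $\alpha'$ is then $a$, so $a=1$. The ideal $\mathfrak k'$ lies in the lowest eigenspace, hence it is central. Take a complement of $\mathfrak k'$ in that eigenspace and add the other eigenspaces. This is a graded ideal, mapped isomorphically onto $\n_0$. Thus $\n'\simeq\n_0\oplus Z=\n$ as graded Lie algebras, and Theorem \ref{th:classification} is proved.

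The first assertion of Theorem \ref{th:affine} is Proposition \ref{prop:pointed}. For the second, take $S'=S_N$ and $Z=0$ in the argument above. After the initial translation, $\varphi=\varphi_0$ is a graded automorphism. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let $H$ be a compactly generated locally compact group which is SBE to $S_N$. Among such groups hyperbolicity is an SBE invariant \cite{CorSBE}, so $H$ is hyperbolic. By Theorem \ref{th:boundary} its boundary is a sphere, and by Proposition \ref{prop:pointed} it fixes a point of this sphere. A non-elementary hyperbolic group which fixes a boundary point is not unimodular \cite{CCMT}; in particular it is not discrete. If moreover its boundary is a sphere, it is quasiisometric to a purely real Heintze group \cite{CCMT,CorFocal}. The corollary now follows from Theorem \ref{th:classification}.
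\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:continuum}]
For $\lambda\in(0,1)$, let $\n_\lambda=\C^8\oplus\C^2$. The first layer has a basis $a_1,b_1,\ldots,a_4,b_4$, and the nonzero brackets are $[a_i,b_i]=c_i$, where
\[ c_1=(1,0),\quad c_2=(0,1),\quad c_3=(1,1),\quad c_4=(1,\lambda). \]
The corresponding Heintze groups have dimension $21$ and $\tr\alpha=24$.

A real linear form on $\C^2$, composed with the bracket, is degenerate if and only if it vanishes on one of the lines $\C c_i$. So a graded real isomorphism $\n_\lambda\to\n_{\lambda'}$ matches the two sets of four lines. Reordering the lines and normalizing the first three by a complex linear map replaces $\lambda'$ with one of six real numbers. A real linear automorphism of $\C^2$ which preserves each of the first three lines has the form $(T,T)$. It preserves the fourth line too, because $\lambda$ is real. Hence each graded isomorphism class contains at most six values of $\lambda$, and Theorem \ref{th:classification} applies.
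\end{proof}

\begin{remark}\label{rem:real}
Section \ref{sec:pullback} holds in every nonabelian Carnot group, and the first resonant degree makes sense there too. The complex structure is what makes the distributions $h_\phi$ of Proposition \ref{prop:coordinate} regular. On a real Heisenberg group they cannot be analytic in general, since there are compactly supported contact diffeomorphisms. Whether the reduction is an SBE invariant of all purely real Heintze groups is not decided by our argument.
\end{remark}

\end{document}
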